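# The inverse problem for factor complexity has a half-exponential threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complexity function of an infinite word is non-decreasing and submultiplicative. We determine how accurately these two conditions describe complexity functions. Let $H$ be a smooth half-exponential function, so that $H(H(x))=e^x$. Every non-decreasing submultiplicative function is within a factor $H(n)^{1+o(1)}$ of the complexity function of a strictly ergodic word, with no rescaling of the variable. The exponent $1$ is optimal at every entropy, even if arbitrary factorial languages are allowed. Optimality comes from a new counting inequality. We also show that every non-decreasing log-concave integer sequence starting at $1$ is exactly the complexity function of a one-sided subshift.

## 1. Introduction

All alphabets are finite, $\mathbb N=\{0,1,\dots\}$, and logarithms are natural. For an infinite word $w$, let $p_w(n)$ be the number of its factors of length $n$. A language $L$ is *factorial* if it is closed under taking factors. We write $L_n$ for its set of words of length $n$, and $p_L(n)=|L_n|$.

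Call $f:\mathbb N\to[1,\infty)$ *admissible* if $f(0)=1$, $f$ is non-decreasing, and $f(m+n)\le f(m)f(n)$. Its *entropy* is $h(f)=\lim\frac1n\log f(n)$. By Fekete's lemma, $f(n)\ge e^{h(f)n}$.

Every $p_w$ is admissible. The long-standing *inverse problem* asks which functions, or at least which orders of growth, occur as $p_w$; see [Fe, GMZ1]. The word entropy $E_W(f)=\sup\{h(p_w):p_w\le f\}$, studied in [MM1, MM2, FMM], is one measure of the failure of $f$ to be a complexity function.

### Previous results

* Grillenberger [Gr] constructed strictly ergodic words of every entropy. This realizes every admissible $f$ up to a factor $e^{o(n)}$.
* Mauduit and Moreira [MM1] realized $e^{hn}$ up to a bounded factor, for each $h>0$.
* Cassaigne [C2] constructed uniformly recurrent words with $\log p_w(n)\sim\varphi(n)$. Here $\varphi$ is differentiable and concave, $\log t=o(\varphi(t))$, and $\varphi'(t)=o(t^{-\beta})$ for some $\beta>0$. See [CL] for this and for polynomial orders of growth.
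* Greenfeld, Moreira and Zelmanov [GMZ1] proved the main general theorem. For every admissible $f$ with $f(n)\ge n+1$, some recurrent word satisfies $p_w(n)\le Cf(Cn)$ and $f(n)\le Cp_w(Cn)$. Strictly ergodic versions, with an extra linear factor, are in [GMZ2, GLMZ].

Rescaling the variable costs little for slowly growing functions, but it identifies all functions of positive entropy. It also identifies $e^{\sqrt n}$ with $e^{100\sqrt n}$.

Some obstructions beyond admissibility are known. They include the Morse–Hedlund bound, Cassaigne's bounds on $p_w(n+1)-p_w(n)$ [C1], and the examples with $E_W(f)<h(f)$ in [MM1, MM2]. To my knowledge, it was not known whether every admissible function is within a polynomial factor of a complexity function.

### Results

Fix any increasing $C^1$ function $H:[0,\infty)\to[0,\infty)$ with
$$H(H(x))=e^x,$$
for example Kneser's [Kn]. It grows faster than $\exp(\log^k x)$ for every $k$, and more slowly than $\exp(x^\varepsilon)$ for every $\varepsilon>0$.

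A word is *strictly ergodic* if its orbit closure is minimal and uniquely ergodic. Equivalently, it is uniformly recurrent and every factor has a uniform frequency [Ox].

**Theorem A.** *Let $f$ be admissible and let $q>e^{h(f)}$ be an integer. There is a strictly ergodic word $w$ over a $q$-letter alphabet with*
$$H(n)^{-o(1)}\le \frac{p_w(n)}{f(n)}\le H(n)^{1+o(1)}.$$
*If $f(n)\le H(n)$ for all large $n$, one can achieve $n^{-C}\le p_w(n)/f(n)\le n^C$ for all large $n$, with $C$ an absolute constant.*

**Theorem B.** *For every $h\ge0$ there is a strictly increasing, integer-valued admissible function $f$ of entropy $h$ such that every infinite factorial language $L$ satisfies*
$$\limsup_{n\to\infty}\frac{|\log p_L(n)-\log f(n)|}{\log H(n)}\ge1.$$

Together, the theorems give, for every $h\geq 0$,
$$\max_{\substack{f\text{ admissible}\\ h(f)=h}}\ \inf_{w}\ \limsup_{n\to\infty}\frac{|\log p_w(n)-\log f(n)|}{\log H(n)}=1 .$$

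In particular, $\log p_w$ can be made equal to any non-decreasing subadditive function up to an additive error $n^{o(1)}$. On the other hand, a polynomial or quasi-polynomial multiplicative error is not always attainable.

The same threshold holds for growth functions of finitely generated algebras, which Bell and Zelmanov [BZ] characterized up to rescaling. Indeed, such a growth function is the complexity of the factorial language $L\#^*$, where $L$ is the set of normal words and $\#$ is a new letter. Conversely, the monomial algebra of $w$ has growth between $p_w(n)$ and $(n+1)p_w(n)$.

We do not characterize complexity functions exactly. For regular functions, however, the obstruction disappears. Call $f$ *log-concave* if $f(n+1)/f(n)$ is non-increasing.

**Theorem C.** *Let $f$ be non-decreasing and log-concave, with $f(0)=1$.*

1. *If $f$ is integer-valued, it is exactly the complexity function of a one-sided subshift on $f(1)$ letters. In particular, $E_W(f)=h(f)$.*
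2. *If $f$ is real-valued and $h(f)>0$, some infinite word has $p_w=\Theta(f)$.*

Here is the informal reason for the threshold. Suppose we allow an error factor $E$. Along a word of length $N$, the function $f$ can prescribe about $N$ different patterns of growth on windows of length $n$. Each pattern needs its own set of about $f(n)$ factors, which is affordable if $N\le E(n)$. The patterns can instead be smoothed away, at a cost of about $e^n$ at length $N$, which is affordable if $e^n\le E(N)$. The two regimes meet when $E(E(n))=e^n$.

Section 3 proves Theorem B, Sections 4 and 5 prove Theorem A, and Section 6 proves Theorem C. Positions in words start at $0$, and auxiliary notation is local to each section.

## 2. The function $H$

Put $G=\log H$.

**Lemma 1.** *For $x\ge1$ we have $G(x)=H(\log x)$, and $G$ is the inverse of $H$. For fixed $k\ge1$ and $a>1$, as $x\to\infty$:*

1. *$\log^kx=o(G(x))$ and $G(x)=x^{o(1)}$;*
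2. *$H(ax)\ge x^kH(x)$ eventually;*
3. *$G(x\log^kx)\sim G(x)$.*

*Proof.* We have $H(e^x)=H(H(H(x)))=e^{H(x)}$, which gives the first assertions. Also $H(x)>x$, since $H(x)\le x$ would imply $e^x\le x$. Differentiating $H\circ H=\exp$ shows that $H'>0$, and differentiating $H(e^x)=e^{H(x)}$ gives
$$H'(e^x)=H'(x)\,H(e^x)/e^x .\tag{1}$$

So neither $H(x)-x$ nor $H'(x)$ decreases when $x$ is replaced by $e^x$. Both are bounded below by some $c>0$ on $[0,1]$, and hence everywhere.

Starting from $H(x)\ge x+c$, apply $H(e^x)=e^{H(x)}$ three times. This gives $H(x)\ge\exp((\log x)^{e^c})$ for large $x$. Thus $H$ grows faster than every polynomial, which proves 1.

By (1), $H'(t)\ge cH(t)/t$ for $t\ge1$, so $H'$ also grows faster than every polynomial. Now 2 follows from
$$\log\frac{H(ax)}{H(x)}=H(\log x+\log a)-H(\log x).$$

Finally, applying 2 at $G(x)$ gives $H(aG(x))\ge x\log^kx$. Thus $G(x\log^kx)\le aG(x)$ for large $x$, which proves 3. ∎

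## 3. The obstruction

### 3.1. A counting inequality

Let $p$ be the complexity of a factorial language, and suppose $b=a+Tn\le N$. Submultiplicativity gives
$$p(n)\ge\left(\frac{p(N)}{p(a)\,p(N-b)}\right)^{1/T}.$$
We show that these lower bounds *add up* over intervals $[a,b]$ on which submultiplicativity is nearly tight and $\log p$ has different shapes.

**Proposition 2.** *Let $L$ be an infinite factorial language, $p=p_L$ and $P=\log p$. Let $n,T,N$ be positive integers, and let $e^\eta\ge6(N+1)^2$. For $1\le k\le K$, let $[a_k,b_k]\subset[0,N]$ be an integer interval with $b_k=a_k+Tn$, and let $g_k:\{0,\dots,n\}\to\mathbb R$. Put $S_k=\{a_k+tn:0\le t<T\}$. Assume:*

* *(i) $P(s)+P(N-s)\le P(N)+\eta$ for $s\in[a_k,b_k]$;*
* *(ii) $|P(s+j)-P(s)-g_k(j)|\le\eta$ for $s\in S_k$ and $0\le j\le n$;*
* *(iii) $P(n)\le g_k(n)+\eta$;*
* *(iv) $\max_j|g_k(j)-g_{k'}(j)|>10\eta$ for $k\ne k'$.*

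*Then*
$$p(n)\ \ge\ \sum_{k=1}^K\left(\frac{p(N)}{2\,p(a_k)\,p(N-b_k)}\right)^{1/T}.$$

*Proof.* For $v\in L_m$ and $j\le m$, let $e^{-I_v(j)}$ be the proportion of words of $L_m$ that have the same first $j$ letters as $v$.

We use an elementary fact. If $\mu,\nu$ are probability distributions on a finite set, then
$$\mu\{t:\mu(t)<e^{-\eta}\nu(t)\}\le e^{-\eta}.$$

Choose $x\in L_N$ uniformly at random. When $s+n\le N$, write $u=x[s,s+n)\in L_n$. For each $s$ and each $0\le j\le n$ for which it is defined, each of the following inequalities fails with probability at most $e^{-\eta}$:
$$I_x(s)\le P(s)+\eta,\tag{2}$$
$$I_x(s+j)-I_x(s)\le I_u(j)+\eta,\tag{3}$$
$$I_x(s+n)-I_x(s+j)\le P(n)-I_u(j)+\eta.\tag{4}$$

To see this, apply the elementary fact as follows.

* For (2), let $\mu$ be the law of $x[0,s)$, and let $\nu$ be uniform on $L_s$.
* For (3), condition on $x[0,s)$. Let $\mu$ be the law of the next $j$ letters, and let $\nu$ be the law of the first $j$ letters of a uniform word of $L_n$.
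* For (4), condition on $x[0,s+j)$. Let $\mu$ be the law of $u$, and let $\nu$ be uniform on the $e^{P(n)-I_u(j)}$ words of $L_n$ that begin with $x[s,s+j)$.

There are at most $3(N+1)^2$ inequalities. So at least half of the words of $L_N$ satisfy all of them. Call these words *good*.

A prefix of length $s$ has at most $p(N-s)$ completions in $L_N$, so always $I_x(s)\ge P(N)-P(N-s)$. By (i) and (2), a good word therefore satisfies $|I_x(s)-P(s)|\le\eta$ on $[a_k,b_k]$.

For good $x$ and $s\in S_k$, inequalities (3) and (ii) now give the left inequality below. Inequalities (4), (ii) and (iii) give the right one:
$$g_k(j)-4\eta\le I_u(j)\le g_k(j)+6\eta\qquad(0\le j\le n).\tag{5}$$

Let $U_k$ be the set of $u\in L_n$ satisfying (5). The function $I_u$ depends only on $u$, so by (iv) the sets $U_k$ are disjoint. For each $k$, every good word consists of a word of $L_{a_k}$, followed by $T$ words of $U_k$, followed by a word of $L_{N-b_k}$. Hence
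$$p(N)/2\le p(a_k)\,|U_k|^T\,p(N-b_k).$$
Solve for $|U_k|$ and sum over $k$. ∎

### 3.2. A subadditive function with many shapes

**Lemma 3.** *Let $\Lambda,A,r,n$ be positive integers with $2r\Lambda A\le n$. Put*
$$K=2^r,\quad D=4An,\quad N=2(K+1)D,\quad a_k=kD+An,\quad b_k=kD+3An .$$
*There are $n$-periodic functions $\gamma_1,\dots,\gamma_K:\mathbb Z\to[0,A]$, vanishing on $n\mathbb Z$ and at mutual sup-distance $A$, and a subadditive function $\psi:\mathbb N\to[0,6A]$, such that:*

1. *$\psi(0)=0$, $\psi(n)\le1$ and $\psi(N)=6A$;*
2. *$|\psi(m+1)-\psi(m)|\le2/\Lambda$ for all $m$, and $\psi$ is constant on $[2N,\infty)$;*
3. *$\psi(s)=3A+\gamma_k(s)$ and $\psi(N-s)=3A-\gamma_k(s)$ for $s\in[a_k,b_k]$.*

*Proof.* Place side by side in $[0,n]$ a row of $r$ tent functions, each of height $A$ and width $2\Lambda A$. Let the $\gamma_k$ be the sums of all subsets of these tents, extended periodically.

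Put
$$d(m)=\frac{\operatorname{dist}(m,n\mathbb Z)}{\Lambda}+\frac{|m|}{n}.$$
This function is even and subadditive. Call a function $F$ *Lipschitz* if $|F(a)-F(b)|\le d(a-b)$ for all $a,b$. The function $d$ and all the $\gamma_k$ are Lipschitz.

Define $W:\mathbb Z\to[-A,A]$ by
$$W(s)=\min\{\gamma_k(s),\ \operatorname{dist}(s,D\mathbb Z)/n\}\qquad(kD\le s\le(k+1)D,\ 1\le k\le K),$$
by $W(s)=0$ for $s\le D$, and by $W(N-s)=-W(s)$. Then $W$ is Lipschitz between consecutive multiples of $D$. Since $|W(s)|\le\operatorname{dist}(s,D\mathbb Z)/n$, it is also Lipschitz across them.

Next let
$$V(s)=\max\{0,\ 3A-d(s-N)\}.$$
This function is Lipschitz and vanishes for $s\le N-D$, whereas $W$ vanishes for $s\ge N-D$. Both $|V(s)|$ and $|W(s)|$ are at most $|s-(N-D)|/n$. Hence $W+V$ is Lipschitz, and so is
$$\psi(m)=\min\{d(m),\ 3A+W(m)+V(m)\}.$$
Properties 1–3 follow directly, using $d(m)\ge4A$ for $m\ge D$.

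It remains to prove $\psi(m+m')\le\psi(m)+\psi(m')$. If $\psi(m)=d(m)$ or $\psi(m')=d(m')$, this is the Lipschitz property. Otherwise put $t=m+m'$. Then
$$\psi(m)+\psi(m')\ge6A+W(m)-W(N-m')\ge6A-\min\{2A,\ d(t-N)\}.$$
If $V(t)=0$, then $\psi(t)\le4A$. If $V(t)>0$, then $W(t)=0$ and $\psi(t)\le6A-d(t-N)$. Either case gives the required inequality. ∎

It follows that
$$\Psi(m)=\psi(m)+\frac2\Lambda\min\{m,2N\}$$
is bounded, non-decreasing and subadditive, with $\Psi(m)\le4m/\Lambda$.

### 3.3. Proof of Theorem B

We choose functions $\Psi_1,\Psi_2,\dots$ of this form inductively. Write $N_i$ for the parameter $N$ at step $i$, and put $N_0=1$. At step $i$, take $\Lambda=2^iN_{i-1}$ and $\delta=1/(i+2)$. For a large integer $n$, put
$$y=G(n),\qquad A=\lfloor n/y^2\rfloor,\qquad r=\lfloor(1-2\delta)y/\log2\rfloor .$$

If $n$ is large enough, then $2r\Lambda A\le n$ and $N\le16Kn^2\le e^{(1-\delta)y}$. By Lemma 1 we may also assume that
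$$G(N)=H(\log N)\le H((1-\delta)y)\le\frac{H(y)}{y^3}=\frac n{y^3}<\frac A{100}.\tag{6}$$
Fix such an $n$ that also satisfies $\sum_{j<i}\sup\Psi_j\le\log n$. This defines $\Psi_i$.

Now set
$$f(m)=(m+1)\Big\lceil\exp\Big(hm+\sum_{i\ge1}\Psi_i(m)\Big)\Big\rceil .$$
This function is strictly increasing and admissible. Its entropy is $h$, because $\Psi_i(m)/m\le4\cdot2^{-i}$ and each $\Psi_i$ is bounded.

From now on use the parameters of step $i$, and put $\beta=h+2/\Lambda$. On $[0,N]$, the earlier $\Psi_j$ contribute at most $\log n$, and the later ones at most $4$. Hence
$$0\le\log f(m)-\beta m-\psi(m)\le\log(m+1)+\log n+5\qquad(0\le m\le N).\tag{7}$$

Suppose the theorem fails for $L$, and put $P=\log p_L$. Then $|P(m)-\log f(m)|\le cG(m)+O(1)$ for some $c\in(0,1)$. By (7), for large $i$,
$$|P(m)-\beta m-\psi(m)|\le2G(N)\qquad(0\le m\le N).\tag{8}$$
Since $\psi(n)\le 1$, we also have, as $i\to\infty$,
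$$P(n)\le\beta n+(c+o(1))y.\tag{9}$$

Apply Proposition 2 with $T=2A$, $\eta=6G(N)$ and $g_k(j)=\beta j+\gamma_k(j)$. Conditions (i)–(iii) follow from (8) and Lemma 3. Condition (iv) follows from (6). Moreover, (8) and Lemma 3 give
$$P(N)-P(a_k)-P(N-b_k)\ge\beta Tn-\eta .$$
So each of the $K$ terms in Proposition 2 is at least $e^{\beta n-1}$. Therefore
$$P(n)\ge\beta n+\log K-1=\beta n+(1-o(1))y,$$
contradicting (9). ∎

## 4. Realization by a word with uniform frequencies

Fix an admissible $f$, and put $h=h(f)$. We write $\operatorname{poly}(n)$ for a quantity $n^{O(1)}$ and $Q(n)$ for a quantity $\exp(O(\log^2n))$. The implied constants may depend on $f$. By Lemma 1, $Q(n)=H(n)^{o(1)}$.

A subset of $\mathbb N$ has a *uniform density* if its proportion in an interval converges as the length of the interval tends to infinity, uniformly in its location. An infinite word has **property (U)** if, for every finite word $u$ and every residue class, the set of positions in that class at which $u$ occurs has a uniform density.

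**Proposition 4.** *There is a word $x$ with property (U), over some finite alphabet, that satisfies the complexity bounds of Theorem A.*

We first build binary skeletons, whose ones mark places that may be filled freely. The difficulty is that the skeletons must follow $\log f$ while having few factors themselves.

### 4.1. Skeletons

The *weight* of a binary word is its number of ones. A finite binary word is *mechanical of slope* $\alpha\in[0,1]$ if its letters have the form $\lfloor\alpha(i+1)+\rho\rfloor-\lfloor\alpha i+\rho\rfloor$. Its factors are mechanical, and those of length $j$ have weight at most $\alpha j+1$. There are $O(j^3)$ mechanical words of length $j$ [Mi].

**Lemma 5.** *There is an absolute constant $C$ with the following property. Let $\theta:\mathbb N\to[0,\infty)$ be non-decreasing and subadditive, with $\theta(0)=0$. Let $m\ge2$ and $\ell=m^2$, and suppose $\theta(\ell)\le\ell$. Then there is an infinite binary word $y$ such that:*

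* *(a) every factor of length $j$ has weight at most $\theta(j)+C$;*
* *(b) the prefix of length $j$ has weight at least $\theta(j)-C\ell\log\ell$;*
* *(c) $y$ is a concatenation of mechanical words of length $m$;*
* *(d) $p_y(\ell)\le\exp(C\log^2\ell)$.*

*If (d) is dropped, the bound in (b) can be replaced by $\theta(j)-2\theta(\ell)-C$.*

*Proof.* **Smoothing.** Consider the commuting operators
$$SF(a)=\frac1\ell\sum_{t=0}^{\ell-1}F(a+t),\qquad \Delta F(a)=F(a+1)-F(a).$$
Let $D\ge2$ and $F=S^D\theta$. Since $F$ is an average of translates of $\theta$,
$$0\le F(a+j)-F(a)\le\theta(j),\qquad F(j)-F(0)\ge\theta(j)-D\theta(\ell).\tag{10}$$
We have $0\le\Delta S\theta\le\theta(\ell)/\ell\le1$. Also $\Delta S$ has norm at most $2/\ell$ on bounded functions. Hence
$$0\le\Delta F\le1,\qquad|\Delta^jF|\le(2/\ell)^{j-1}\quad(1\le j\le D).\tag{11}$$

**Rounding.** Interpolate $\lfloor F\rfloor$ linearly between consecutive multiples of $m$, and let $Y$ be the integer part of the result. By (11), $F$ differs from its chord on an interval of length $m$ by at most $(2/\ell)m^2/8=1/4$. So $|Y-F|\le3$.

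The word $\Delta Y$ is binary and satisfies (c). With $D=2$, (10) proves the last assertion of the lemma.

**Reducing the number of blocks.** Now take $D=9+\lceil\log_2\ell\rceil$, so that $D!\ge4^D$. For $0\le t\le\ell$, Newton's formula and (11) give
$$\Big|F(a+t)-F(a)-\sum_{j=1}^{D-1}\binom tj\Delta^jF(a)\Big|\le\binom tD\Big(\frac2\ell\Big)^{D-1}\le1.\tag{12}$$

Cut $\Delta Y$ into blocks $[a,a+\ell)$ with $a\in\ell\mathbb N$. The *type* of a block consists of its weight and the integers $\lfloor\ell^j\Delta^jF(a)\rfloor$ for $1\le j<D$. By (11), there are at most $(\ell2^D)^D=\exp(O(\log^2\ell))$ types. If the blocks at $a$ and $a'$ have the same type, (12) gives
$$\big|F(a+t)-F(a)-F(a'+t)+F(a')\big|\le2+\sum_{j\ge1}\frac1{j!}<4\qquad(0\le t\le\ell).$$

Form $y$ by replacing every block with the first block of the same type. Then (c) and (d) hold.

Let $Y'(j)$ be $Y(0)$ plus the weight of $y[0,j)$. Block weights are preserved, so $Y'=Y$ on $\ell\mathbb N$. If the block at $a$ was replaced by the block at $a'$, then $Y'(a+t)=Y(a)+Y(a'+t)-Y(a')$. Hence $|Y'-F|\le13$ everywhere, and (10) gives (a) and (b). ∎

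### 4.2. Blocks

If $h=0$, put $M_0=1$, $b_0=2$, $\mathcal B_0=\{0,1\}$ and $o_0=0$. Only this level $0$ will be used.

If $h>0$, we need nested sets $\mathcal B_k$ of blocks, in the spirit of [Gr] but with precise counts. In each $\mathcal B_k$ we fix a word $o_k$.

In both cases, a *$k$-filling* of a binary word is obtained by replacing each $0$ with $o_k$, and each $1$, independently, with any word of $\mathcal B_k$.

**Lemma 6.** *Let $h>0$. There are integers $1=M_0<M_1<\cdots$, with $k!\mid M_k$, and sets $\mathcal B_k$ of words of length $M_k$, such that:*

* *(a) $b_k:=|\mathcal B_k|=\lfloor e^{hM_k}\rfloor+1$, and $b_k$ is strictly increasing;*
* *(b) the words of $\mathcal B_{k+1}$ are concatenations of words of $\mathcal B_k$, and differ only in the order of these words;*
* *(c) for each $n\geq 2$, the languages $\mathcal B_k^*$ with $b_k\ge n$ have altogether at most $Q(n)e^{hn}$ factors of length $n$.*

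*Proof.* Let $\mathcal B_0$ be an alphabet of size $b_0$. Given $\mathcal B_k$, take a large multiple $t$ of $k+1$ and put
$$M_{k+1}=tM_k,\qquad s=\Big\lceil\log_{b_k}\big(b_{k+1}(t+1)^{b_k}\big)\Big\rceil .$$
Since $\log b_k>hM_k$, for large $t$ we have
$$s\log b_k\le hM_{k+1}+\log^2M_{k+1}\le t\log b_k.\tag{13}$$
In particular $s\le t$.

Take a mechanical word of length $t$ and slope $s/t$. It has weight $s$, so it has $b_k^s$ different $k$-fillings. Sort these by the number of times they use each word of $\mathcal B_k$. There are at most $(t+1)^{b_k}$ classes, so one class has at least $b_{k+1}$ elements. Choose $\mathcal B_{k+1}$ inside it. This gives (a) and (b).

For (c), we may assume $n>b_0$. By (b), it suffices to consider the $k$ with $b_{k-1}<n\le b_k$. Then $M_{k-1}=O(\log n)$.

Let $j\le\min\{n,M_k\}$, and let $s$ be the number used to construct $\mathcal B_k$. A length-$j$ factor of a word of $\mathcal B_k$ lies in a $(k-1)$-filling of a mechanical word of length at most $n$ and weight at most $js/M_k+3$. By (13), the number of such factors is at most
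$$\operatorname{poly}(n)\,b_{k-1}^{\,js/M_k}\le\operatorname{poly}(n)\exp\Big(hj+\frac j{M_k}\log^2M_k\Big)\le Q(n)e^{hj}.$$
The last step uses that $(\log^2x)/x$ is eventually decreasing.

A length-$n$ factor of $\mathcal B_k^*$ consists of at most two such pieces and $i\le n\le b_k$ complete blocks. The number of choices for the complete blocks is
$$b_k^i\le e^{hiM_k}(1+e^{-hM_k})^{b_k}\le e^2e^{hiM_k}.$$
Multiply these bounds and sum over the length of the first piece. ∎

### 4.3. Proof of Proposition 4

**Construction.** For each fixed level $k$ we have $\log b_k>hM_k$. So the conditions
$$M_k\le\log m,\qquad b_k\le\log m,\qquad f(m^2M_k)\le b_k^{m^2}\tag{14}$$
hold for all large $m$. Choose a non-decreasing sequence of levels $k(m)$, for $m\ge m_0$, satisfying (14). Take $k(m)\to\infty$ if $h>0$, and $k(m)=0$ if $h=0$. When $m$ is understood, write $M=M_{k(m)}$ and $b=b_{k(m)}$.

Apply Lemma 5 to $m$ and $\theta(j)=\log_bf(jM)$. Let $y_m$ be the prefix of the resulting word of length
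$$N_m=\lceil H(m^2\log^3m)\rceil .$$

List all the $k(m)$-fillings of $y_m$, for $m=m_0,m_0+1,\dots$ in turn, as $v_1,v_2,\dots$. If $v_i$ has level $k$, put
$$w_i=o_k^{\,r_i}\,v_i\,o_k^{\,r_i},\qquad r_i=|w_1\cdots w_{i-1}v_i| .$$
Let $x=w_1w_2\cdots$.

**Lower bound.** Let $n$ be large, and choose $m$ with $N_{m-1}<n\le N_m$. Put $j=\lfloor n/M\rfloor$. All fillings of $y_m[0,j)$ occur in $x$. By Lemma 5(b) and (14),
$$p_x(n)\ge p_x(jM)\ge f(jM)\,b^{-2Cm^2\log m}\ge f(n)\exp(-O(m^2\log^2m)).$$
Since $G(n)\ge(m-1)^2\log^3(m-1)$, this is $f(n)H(n)^{-o(1)}$.

**Upper bound.** Let $n$ be large. We first dispose of three kinds of length-$n$ factors.

* If $r_i<n$, then $|w_1\cdots w_i|\le3n^2$. So at most $3n^2$ factors start in such a $w_i$.
* Factors starting in a $w_i$ whose level satisfies $b_k\ge n$ number at most $Q(n)e^{hn}\le Q(n)f(n)$, by Lemma 6(c). There are none if $h=0$.
* Among the rest, at most $n^2$ cross a junction $w_iw_{i+1}$ at which the level changes.

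A remaining factor that crosses a junction lies in a power of $o_k$, and so also occurs inside $w_i$. It therefore suffices to count the factors of those $w_i$ whose level satisfies $b_k<n$. There are at most $n$ such levels, and they have $M_k=O(\log n)$.

Such a factor lies in a $k$-filling of a word $v$ of length at most $\min\{n,\ n/M_k+2\}$. Here $v$ is a factor of some $y_m$ with $k(m)=k$, possibly padded with zeros. By Lemma 5(a), the number of fillings of $v$ is at most
$$b_k^C\,f(n+2M_k)\le b_k^C\,f(1)^{2M_k}f(n)\le\operatorname{poly}(n)f(n).$$
So these factors number at most $\operatorname{poly}(n)R(n)f(n)$, where $R(n)$ counts the words of length at most $n$ that occur in some $y_m$.

We bound $R(n)$ in three ranges.

* All $m\ge n$ together contribute $\operatorname{poly}(n)$. By Lemma 5(c), each word in question is a product of two mechanical words.
* Each $m$ with $\sqrt n\le m<n$ contributes at most $Q(n)$, by Lemma 5(d).
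* Each $m<\sqrt n$ contributes at most $(n+1)N_m\le\operatorname{poly}(n)H(n\log^3n)$.

By Lemma 1, it follows that
$$p_x(n)\le Q(n)\,H(n\log^3n)\,f(n)=H(n)^{1+o(1)}f(n).$$

**The case $f\le H$ eventually.** Here $h=0$, $M=1$ and $b=2$. Use the last assertion of Lemma 5 instead, and take $N_m=\lceil H((m+1)^2)\rceil$.

For large $n$ with $N_{m-1}<n\le N_m$, we have $f(m^2)\le H(m^2)<n$. Hence
$$p_x(n)\ge2^{-C}f(n)/f(m^2)^2\ge2^{-C}f(n)/n^2 .$$

For large $m$, the weight of $y_m$ is at most $\log_2H(N_m)+C=O(m^2)$. So $y_m$ has $O(n^2m^2)$ factors of length at most $n$. Using this bound for $m<n$ gives $R(n)\le\operatorname{poly}(n)$, and therefore $p_x(n)\le\operatorname{poly}(n)f(n)$. All exponents in this case are absolute.

**Property (U).** Suppose $h=0$. A window of length $n$ that is far enough along $x$ meets at most one $v_i$. It therefore has weight at most $\log_2f(n)+C=o(n)$. So the ones have uniform density zero, which implies (U).

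Suppose $h>0$. Fix a word $u$ and a residue class, and take $k$ so large that the modulus divides $M_k$. A tail of $x$ is a concatenation of words of $\mathcal B_{k+1}$. Consider the occurrences of $u$ in this tail that start in the residue class and lie inside a single $\mathcal B_k$-block. By Lemma 6(b), every $\mathcal B_{k+1}$-block contains the same number of them. The other occurrences number at most $|u|$ per $\mathcal B_k$-block. So the upper and lower uniform densities differ by at most $|u|/M_k$. Let $k\to\infty$. ∎

## 5. Minimality at polynomial cost

The next result applies to every infinite word. The idea of overwriting a word periodically and storing the displaced letters elsewhere comes from Furstenberg and Weiss [FW] and Downarowicz and Lacroix [DL]. We add control of the complexity at every length.

**Proposition 7.** *For every infinite word $x$, there is a uniformly recurrent word $z$ with*
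$$n^{-4}p_x(n)\le p_z(n)\le n^7p_x(n)$$
*for all large $n$. If $x$ has property (U), then $z$ can be taken strictly ergodic.*

*Proof.* **Construction.** Let $\mathcal A$ be the alphabet of $x$, and put $\Sigma=\mathcal A\times\{0,1\}$. Let $z_0$ be $x$ with a second track of zeros. Put $T_0=n_0=1$ and $\ell_0=c_0=0$. Stage $k\ge1$ produces $z_k$ from $z_{k-1}$ as follows.

1. Put $\ell_k=T_{k-1}+\ell_{k-1}$ and $u_k=z_{k-1}[0,\ell_k)$. Fix an injective code $\Sigma^{\ell_k}\to\{0,1\}^{|\Sigma|\ell_k}$ that sends $u_k$ to the zero string.
2. Choose a large integer $n_k>n_{k-1}$. Two requirements on its size appear below.
3. Choose $|\Sigma|\ell_k$ *storage positions* and one further position $c_k$. All are congruent to $c_{k-1}$ modulo $T_{k-1}$, exceed $\ell_k+n_k$, and are more than $n_k$ apart.
4. Choose a multiple $T_k$ of $T_{k-1}$ that exceeds all these positions by more than $n_k$. Take it so large that $z_{k-1}[0,T_k)$ contains every factor of $z_{k-1}$ of length at most $n_k$.
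5. In each block $[iT_k,(i+1)T_k)$, write the code of the first $\ell_k$ letters on the second track, at the storage positions translated by $iT_k$. Then replace those $\ell_k$ letters by $u_k$.

Call the intervals $[iT_k,iT_k+\ell_k)$ the *heads* of stage $k$. Let $E_k$ be the union of the heads and the translated storage positions. We record three facts.

**(F1)** The set $E_k$ has no point within distance $n_k$ of the class $c_k \bmod T_k$. It also misses the $n_k$ positions just before and just after each head of stage $k$. For $j>k$, the storage positions of stage $j$ are congruent to $c_k$ modulo $T_k$, and $\ell_j\equiv\ell_k\pmod{T_k}$. Thus a head of stage $j$ starts where a head of stage $k$ starts, and ends where one ends.

**(F2)** By (F1), storage bits are zero before they are used. So each block of $z_{k-1}$ can be recovered from the corresponding block of $z_k$. Stage $k$ leaves the first block unchanged. Hence $z=\lim z_k$ exists and agrees with $z_k$ on $[0,T_{k+1})$.

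**(F3)** For $j\ge k$, the word $u_k$ occurs in $z_j$ at every multiple of $T_k$. Indeed, later storage positions avoid these occurrences, and later heads copy letters between positions congruent modulo $T_k$. Consequently $z$ is uniformly recurrent, and $u_{k+1}$ begins and ends with $u_k$.

**Comparing $z_k$ with $x$.** Suppose that one injective map is applied to every aligned length-$T$ block of a word over $\Sigma$, and that it changes letters only at $e$ fixed places in a block. We claim that the number of length-$n$ factors changes by a factor of at most $1+ne|\Sigma|^{2e}$, in either direction.

A window missing all these places is unchanged. Any other window has one of at most $ne$ positions modulo $T$. Its new content is determined by this residue, its old content, and at most $2e$ letters in its incomplete blocks. The same argument applies to the inverse map, which proves the claim.

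Apply the claim to $z_0\to z_{k-1}$ with $e=T=T_{k-1}$, and to $z_{k-1}\to z_k$ with $e=(|\Sigma|+1)\ell_k$. Both values of $e$ are known before $n_k$ is chosen. So we can require $n_k$ to be large enough that
$$n^{-4}p_x(n)\le p_{z_k}(n)\le n^4p_x(n)\qquad(n\ge n_k).\tag{15}$$

**Comparing $z$ with $z_k$.** Let $n\le n_{k+1}$. By step 4 and (F2), $p_z(n)\ge p_{z_k}(n)$. For the other direction we prove the following by induction on $j\ge k$.

> $(*)$ Every length-$n$ factor of $z_j$ is obtained from a length-$n$ factor of $z_k$ by overwriting at most one interval. The interval is overwritten with a single letter, or with a prefix or suffix of $u_{k+2}$.

The case $j=k$ is trivial. Let $j>k$, and let $J$ be a window of length $n$. If $J$ misses $E_j$, or lies inside a head of stage $j$, then its content is a factor of $z_{j-1}$ and the induction hypothesis applies.

Otherwise $J\cap E_j$ is either one storage position, or an initial or final segment of one head. By (F1), the rest of $J$ misses $E_{k+1},\dots,E_j$, so it carries the same letters as in $z_k$. The segment of a head carries a prefix or suffix of $u_j$ of length less than $n$. By (F3), and since $\ell_{k+2}>n$, this is a prefix or suffix of $u_{k+2}$. This proves $(*)$.

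Every factor of $z$ occurs in $z_j$ for large $j$, so $(*)$ also holds for $z$. Thus
$$p_z(n)\le n(|\Sigma|+2n+1)\,p_{z_k}(n).$$
For large $n$, choose $k$ with $n_k\le n\le n_{k+1}$. Together with (15), this gives the stated bounds.

**Frequencies.** Suppose $x$ has property (U). The word $z_k$ is the image of $x$ under a map on aligned blocks, so every word $u$ has a uniform frequency $\alpha_k(u)$ in $z_k$. Write $|v|_u$ for the number of occurrences of $u$ in $v$. For $k\geq 1$, we require $n_{k+1}$ to be so large that
$$\big||v|_u-\alpha_k(u)|v|\big|\le n_{k+1}/k$$
whenever $1\le|u|\le k$ and $v$ is a factor of $z_k$ of length at most $n_{k+1}$.

The word $u_{k+2}=z_k[0,T_{k+1})\,u_{k+1}$ is a product of two factors of $z_k$. So by $(*)$, every factor $v$ of $z$ of length $n_{k+1}$ is a product of at most four factors of $z_k$ and at most one further letter. Hence, for $k\ge|u|$,
$$\frac{|v|_u}{n_{k+1}}=\alpha_k(u)+O\Big(\frac1k+\frac{|u|}{n_{k+1}}\Big).$$
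Cutting long windows into pieces of length $n_{k+1}$ and letting $k\to\infty$ shows that $u$ has a uniform frequency in $z$. ∎

**Proof of Theorem A.** Apply Proposition 7 to the word of Proposition 4. This gives a strictly ergodic word $z$ with the required bounds. Its entropy is $h$, since $G(n)=o(n)$.

It remains to reduce the alphabet. By Krieger's embedding theorem [Kr], every minimal two-sided subshift of entropy less than $\log q$ is conjugate to a subshift on $q$ letters. Apply this to the two-sided subshift with the same language as $z$. A conjugacy preserves strict ergodicity. It changes complexity by a bounded factor, because it and its inverse are sliding block codes. Let $w$ be the right half of any point of the image. ∎

## 6. Log-concave functions: proof of Theorem C

A non-decreasing log-concave function with $f(0)=1$ is admissible.

**Part 1.** We use the greedy numeration system with place values $f(0),f(1),\dots$; see [Fr]. Let $L$ consist of the words $d_0\cdots d_{n-1}$ of non-negative integers such that
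$$\sum_{i<k}d_if(i)<f(k)\qquad(1\le k\le n).$$
The digits satisfy $d_i<f(i+1)/f(i)\le f(1)$. By repeated Euclidean division, the map $d\mapsto\sum d_if(i)$ is a bijection from $L_n$ onto $\{0,\dots,f(n)-1\}$. So $p_L=f$.

The language is closed under deleting the last letter and under appending $0$. It is also closed under deleting the first letter, because log-concavity gives, for $2\le k\le n$,
$$\sum_{1\le i<k}d_if(i-1)\le\frac{f(k-1)}{f(k)}\sum_{1\le i<k}d_if(i)<f(k-1).$$
Thus $L$ is factorial and right-extendable, so it is the language of a one-sided subshift.

A generic point $w$ of an ergodic measure of maximal entropy on this subshift has $p_w\le f$ and entropy $h(f)$. Hence $E_W(f)=h(f)$.

**Part 2.** Put $h=h(f)$. For a large constant $M$, let
$$g(n)=\lfloor Mf(n)\exp(-e^{-hn})\rfloor .$$
Since $f(n)\ge e^{hn}$,
$$\log g(n)=\log M+\log f(n)-e^{-hn}+O(e^{-hn}/M).$$
The second difference of $-e^{-hn}$ is a fixed negative multiple of $e^{-hn}$. So $g$ is log-concave when $M$ is large, and it remains so after resetting $g(0)=1$. Also $g$ is non-decreasing and $g=\Theta(f)$.

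By Part 1, there is a factorial language $\{v_1,v_2,\dots\}$ of complexity $g$. Put
$$w=v_1\#^{r_1}v_2\#^{r_2}\cdots,$$
where $\#$ is a new letter and each $r_i$ exceeds the length of everything before that run of $\#$.

A length-$n$ factor that meets two of the $v_i$ starts within the first $n$ positions. Every other factor has the form $\#^av\#^b$ with $v$ in the language. Log-concavity gives $f(j)\le e^{-h(n-j)}f(n)$ for $j\le n$. Hence
$$g(n)\le p_w(n)\le n+\sum_{j=0}^n(n-j+1)g(j)=O(f(n)).\qquad∎$$
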